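# Balanced Cell Resampling: Removing Negative Event Weights with Second-Order Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cell resampling removes negative Monte Carlo weights by sharing them among nearby events, at the price of a bias. Recent work has reduced this bias by improving the event metric, in particular through the Energy Mover's Distance (EMD). We show that the cell construction itself limits the accuracy. We replace it by a balanced hierarchy of cells that is fixed before any weight is read and needs only pairwise distances. The new algorithm conserves the total weight and removes every negative weight whenever that total is non-negative. It is exactly unbiased for every observable if the negative-weight fraction is constant. If the fraction is Lipschitz and bounded away from one half, the bias on Lipschitz observables is $O(N^{-2/d})$ for $N$ events in dimension $d>2$. We prove that this rate is optimal among reweightings with the same gain in weight uniformity. By contrast, the worst-case bias of standard cell resampling is at least of order $N^{-1/d}/\ln N$, as is that of the positive reweighting that minimizes the Cross-Section Mover's Distance. All results are analytic.

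## 1 Introduction

Simulated events account for a large part of the computing needs of the Large Hadron Collider experiments. Beyond leading order, many of these events carry negative weights. A negative fraction $\varepsilon$ of equal-magnitude weights raises the number of events needed for a given precision by $(1-2\varepsilon)^{-2}$, and each of them must pass through detector simulation.

Some remedies act inside the calculation, through positive matching schemes [1] or smeared matrix elements [2]. Others match selected moments [3], or estimate the local mean weight with histograms [4] or neural networks [5,6]. Cell resampling [7,8] needs no matrix elements, chosen observables or training. It requires only a distance between events.

Doherty *et al.* [9] took this distance to be the EMD [10]. In $Z$+jets and $t\bar t$ samples they observed less bias than with the original metric, both in histograms and in the Cross-Section Mover's Distance (ΣMD) [11]; see also Ref. [12]. Andersen, Cole and Maier [13] obtained improvements with a relative, resonance-aware metric. These studies are numerical, and all of them grow cells around negative seeds. We know of no earlier optimality result for the bias of such an algorithm.

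In this paper we keep the metric and change the cells. The table shows the resulting worst-case bias in a connected event space of dimension $d>2$, for a Lipschitz negative-weight fraction bounded away from $1/2$.

| Method | Lipschitz observable | Arbitrary histogram bin |
|---|---|---|
| Seeded cells [7,9], or the positive ΣMD minimizer (Theorem 3) | $\gtrsim N^{-1/d}/\ln N$ | $\gtrsim 1/\ln N$ |
| Balanced cells (Theorem 1) | $\lesssim N^{-2/d}$ | $\lesssim N^{-1/d}$ |
| Any reweighting that at least halves the weight noise (Theorem 2) | $\gtrsim N^{-2/d}$ | $\gtrsim N^{-1/d}$ |

The first row holds even for a constant negative fraction, where the balanced algorithm has no bias at all.

Several ingredients are known. Averaging weights in bins is the positive resampler of Ref. [4], which does not guarantee positivity when a bin fluctuates below zero. That binned estimators have a bias given by a product of two approximation errors is familiar in statistics [14]. Binary trees are used to make noisy counts non-negative in differential privacy [15], and nested nets are a standard tool for metric spaces [16]. Our contributions are a cancellation rule that enforces positivity while retaining the product form of the bias, and the lower bounds.

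### 1.1 Cell resampling

The standard algorithm, which we call *seeded*, picks an event of negative weight and adds its nearest neighbors until the cell $C$ has positive total weight. It then sets

$$
w_i\to\frac{\sum_{j\in C}w_j}{\sum_{j\in C}|w_j|}\,|w_i|,\qquad i\in C,
\tag{1.1}
$$

and moves on to the next negative event. A maximum cell radius may be imposed.

The choice of cells depends on the signs. An isolated event is raised when it is negative, but it is rarely asked to give up weight when it is positive. Weight therefore flows, on average, away from events that are the neighbors of many others. Such events are known as hubs in data analysis [17]. Section 5.3 makes this effect quantitative.

## 2 Balanced Cells from an Event Metric

Let $(\mathcal X,\Theta)$ be a metric space of events, scaled to have diameter at most 1. The main example is the EMD with $\beta=1$ used in Ref. [9], but any metric is allowed.

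Let $\mathcal P(r)$ be the largest number of events with pairwise distances greater than $r$. We assume it is finite for $r>0$. This holds for the EMD at any multiplicity, provided that the acceptance and the total $p_T$ are bounded. We say that $\mathcal X$ has *dimension* $d$ if

$$
(A'/r)^d\le\mathcal P(r)\le(A/r)^d,\qquad 0<r\le1,
$$

for constants $A,A'>0$. For example, events with at most $n$ particles form a connected space with $d=3n$. Indeed, the EMD is Lipschitz in the particle coordinates, and bi-Lipschitz where the particles are hard and well separated.

### 2.1 Ordering the events

We take $N=k2^J$ events $x_1,\dots,x_N$, where $k$ is the size of the smallest cells. This costs little: from any sample, one can reach this form with $k\in[k_0,2k_0)$ by dropping at most a fraction $1/k_0$ of the events, chosen by event number.

Let $Z_0$ consist of one event. For $h\ge1$, extend $Z_{h-1}$ to a maximal set $Z_h$ of events with pairwise distances greater than $2^{-h}$. Stop when every event coincides with a point of $Z_h$, and attach it to that point. Attach each point of $Z_{h+1}$ to its nearest point in $Z_h$, breaking ties by event number. Finally, list the events in depth-first order of this tree. The construction uses the distance matrix and none of the weights.

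Cut the list into consecutive *cells* of $k2^j$ events at each *level* $j=0,\dots,J$. A cell of level $j\ge1$ is the union of two cells of level $j-1$, its *halves*. Write $d_v$ for the diameter of cell $v$, and $D_j^{(p)}$ for the mean of $d_v^{\,p}$ over the cells of level $j$. For $p>0$, define

$$
\rho_p(M)=\int_0^1 p\,r^{p-1}\min\Big\{1,\frac{\mathcal P(r/8)}{M}\Big\}\,dr .
\tag{2.1}
$$

For $p=0$ we set $d_v^{\,0}=\rho_0=1$.

**Lemma 1.** *For every sample, $D_j^{(p)}\le2^j\rho_p(N/k)$. For $p>0$, $\rho_p(M)\to0$ as $M\to\infty$. In dimension $d>p$,*

$$
\rho_p(M)\le\frac{d}{d-p}\,(8A)^pM^{-p/d}.
\tag{2.2}
$$

*Proof.* By maximality, each link from $Z_{h+1}$ to $Z_h$ has length at most $2^{-h}$. The events below a point of $Z_h$ therefore have diameter at most $2^{2-h}$, and they form an interval of the list.

Given $r<1$, choose $h$ with $2^{2-h}\le r<2^{3-h}$. The list splits into at most $\mathcal P(2^{-h})\le\mathcal P(r/8)$ intervals of diameter at most $r$. A cell with $d_v>r$ must straddle a boundary between two of them. Hence the fraction of level-$j$ cells with $d_v>r$ is at most $\min\{1,2^jk\,\mathcal P(r/8)/N\}$. Integrating against $p\,r^{p-1}dr$ gives the first claim.

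The second claim follows by dominated convergence. For the third, split the integral at $r=8AM^{-1/d}$. ∎

### 2.2 Cancelling the weights

Write $y_\pm=\max(\pm y,0)$. For a vector $u$ of weights, let $T_\pm=\sum_i(u_i)_\pm$ and define

$$
\Pi(u)=\begin{cases}
(1-T_-/T_+)\,u_+, & T_+>T_-,\\
0, & T_+=T_-,\\
-(1-T_+/T_-)\,u_-, & T_+<T_-.
\end{cases}
\tag{2.3}
$$

This map cancels the smaller of the positive and negative parts against the larger, in proportion to the weights.

**Balanced resampling** consists of two steps.

1. In each cell of level 0, replace the weights by their mean.
2. For $j=1,\dots,J$, apply $\Pi$ to the current weights in each cell of level $j$.

Once the events are ordered, this takes $O(N\log N)$ operations. Let $\mathsf A_v(w)$ be the weights in cell $v$ after it has been processed. They depend only on the original weights in $v$, whose sum we call $S_v$. The final weights are denoted by $w'$.

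**Lemma 2.** *For every cell $v$:*

(a) *The entries of $\mathsf A_v(w)$ sum to $S_v$, and no two have opposite signs. In particular, $w'\ge0$ whenever $\sum_iw_i\ge0$.*

(b) $\|\mathsf A_v(w)-\mathsf A_v(\tilde w)\|_1\le\|w-\tilde w\|_1$, *with both norms taken over $v$.*

(c) *If the weights in $v$ are independent and identically distributed with mean $m$, every entry of $\mathsf A_v(w)$ has mean $m$.*

*Proof.* Part (a) follows directly from the definitions.

For (b), we first check that $\Pi$ preserves the coordinatewise order. Where $T_+>T_-$, both factors of $(1-T_-/T_+)(u_i)_+$ are non-negative and non-decreasing in every coordinate. The region $T_+<T_-$ follows from $\Pi(-u)=-\Pi(u)$. As $u$ increases, so does $T_+-T_-$, and $\Pi(u)$ can only pass from non-positive through zero to non-negative.

We now use the argument of Crandall and Tartar [18]. With $z=\max(u,\tilde u)$,

$$
|\Pi u-\Pi\tilde u|\le(\Pi z-\Pi u)+(\Pi z-\Pi\tilde u)
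$$

in each coordinate. Since $\Pi$ conserves sums, the right side sums to $\|u-\tilde u\|_1$. Averaging does not increase $\ell_1$ distances either, so (b) follows by induction on the level.

For (c), consider the permutations generated by reordering a level-0 cell and by exchanging the two halves of any cell within $v$. They commute with $\mathsf A_v$ and preserve the distribution of the weights. They can also send any position in $v$ to any other. All entries thus have the same mean, which equals $m$ by (a). ∎

Part (c) is the symmetry that seeded cells lack. It is the reason for requiring the two halves to contain equal numbers of events.

## 3 Event samples

The pairs $(x_i,w_i)$ are independent copies of a random pair $(x,w)$, normalized so that $|w|\le1$. The cross section of a bounded observable $f$ is $\mathbb E[wf(x)]$, estimated by $N^{-1}\sum_iw_if(x_i)$.

Let $K_x$ be the distribution of the weight given the event, and let $m(x)$ be its mean. Our rates use two assumptions, required only on the support of $x$.

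* **(A1) Local positivity:** $m(x)\ge\delta>0$.
* **(A2) Continuity:** $\mathcal W(K_x,K_y)\le L\,\Theta(x,y)^s$ for some $s\in(0,1]$.

Here $\mathcal W(K,\tilde K)$ is the first Wasserstein distance, the smallest value of $\mathbb E|w-\tilde w|$ over all couplings of the two distributions.

The samples of Ref. [9] have $w=\pm1$ in this normalization. With $\varepsilon(x)$ the local negative fraction, $m=1-2\varepsilon$, and (A2) reads $|m(x)-m(y)|\le L\Theta(x,y)^s$. Nothing is assumed about the density of the events.

We will use Hoeffding's lemma [19]: if $|y|\le1$, then $\mathbb Ee^{-\lambda y}\le e^{-\lambda\mathbb Ey+\lambda^2/2}$. For a sum $S$ of $n$ independent weights with means at least $\delta$, it gives

$$
\mathbb E\,e^{-\delta S}\le e^{-n\delta^2/2}.
\tag{3.1}
$$

In particular, under (A1) the total weight of the sample is negative with probability at most $e^{-N\delta^2/2}$.

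## 4 Figures of Merit

A *reweighting* is any rule, possibly randomized, that assigns new weights $w'_i$ to the events and conserves the total weight.

### 4.1 Kinematic distributions

The shift of an observable is

$$
\Delta(f)=\frac1N\sum_i(w_i'-w_i)f(x_i).
\tag{4.1}
$$

The original sample is unbiased, so $\mathbb E\Delta(f)$ is the *bias* relative to the exact cross section.

For $0<t\le1$, let $\mathcal F_t$ contain the observables with $|f(x)-f(y)|\le\Theta(x,y)^t$. Let $\mathcal F_0$ contain all measurable observables with $|f(x)-f(y)|\le1$. This class includes every histogram bin, such as a bin of jet multiplicity.

### 4.2 Cross-section mover's distance

By Kantorovich–Rubinstein duality, the ΣMD with exponent $\gamma=1$ between a sample and its reweighting is

$$
\Sigma\mathrm{MD}=\sup_{f\in\mathcal F_1}\Delta(f).
\tag{4.2}
$$

Here $f$ is chosen after the sample is seen, so the ΣMD responds to random as well as systematic changes. Its systematic counterpart is $\sup_{f\in\mathcal F_1}\mathbb E\Delta(f)$, the ΣMD between the *mean* reweighted sample and the exact distribution.

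### 4.3 Weight uniformity

At fixed total weight, the Kish effective sample size is inversely proportional to $\sum_iw_i'^{\,2}$. The ideal weights $m(x_i)$ have mean square $\mathbb Em^2$. Weights $\pm1$ exceed this by the noise $1-\mathbb Em^2$. We say that a reweighting has *gain* $g$ if

$$
\mathbb E\,\frac1N\sum_iw_i'^{\,2}\le\mathbb Em^2+\frac{1-\mathbb Em^2}{g}
\tag{4.3}
$$

for every distribution satisfying (A1) and (A2).

Gain 2 is a weak requirement. Because $m\le(1+m^2)/2$, any rule with output weights in $[0,1]$ meets it, up to the exponentially rare samples of negative total weight.

The gain does not measure new statistical information. As Ref. [5] stresses, the Monte Carlo uncertainty of the original sample must still be carried along.

## 5 Results

### 5.1 Bias of balanced resampling

**Theorem 1.** *Balanced resampling has gain $k$. If $K_x$ does not depend on $x$, it is exactly unbiased for every bounded observable and every $k$ and $J$.*

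*Suppose instead that (A1) and (A2) hold and $k\ge4/\delta^2$. Then for every $f\in\mathcal F_t$, conditionally on the events $\mathbf x=(x_1,\dots,x_N)$,*

$$
\big|\mathbb E[\Delta(f)\mid\mathbf x]\big|
\le L\Big(\tfrac14D_0^{(s+t)}+11\sum_{j=1}^Je^{-2^j}D_j^{(s+t)}\Big)
\le5L\,\rho_{s+t}(N/k),
\tag{5.1}
$$

$$
\operatorname{Var}[\Delta(f)\mid\mathbf x]\le\frac{\rho_{2t}(N/k)}{N}.
\tag{5.2}
$$

In dimension $d>s+t$, the bias is therefore $O\big(L(k/N)^{(s+t)/d}\big)$. For $s=t=1$ and $d>2$, the root-mean-square shift of a fixed observable is also $O(N^{-2/d})$. The diameters in Eq. (5.1) can be read off the distance matrix, so that bound can be evaluated on a finite sample once $L$ is bounded.

*Proof.* We condition on $\mathbf x$ throughout. The cells are then fixed, and the weights are independent with distributions $K_{x_i}$. Exact unbiasedness is Lemma 2(c), applied to the top cell.

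*Gain.* The map $\Pi$ never increases the magnitude of a coordinate. It therefore suffices to bound the mean $\bar w_v$ of a level-0 cell. Since $\operatorname{Var}w_i\le1-m(x_i)^2$,

$$
\mathbb E\bar w_v^{\,2}\le\overline{m^2}+\frac{1-\overline{m^2}}k,
$$

where the bar denotes an average over $v$. Averaging over the cells and over $\mathbf x$ gives Eq. (4.3) with $g=k$.

*Decomposition.* Let $\mathsf U_v(w)$ be the weights in $v$ just before it is processed. These are the original weights at level 0, and $(\mathsf A_{v_1},\mathsf A_{v_2})$ for a cell with halves $v_1,v_2$. Then

$$
N\Delta(f)=\sum_v\Phi_v(w),\qquad
\Phi_v(w)=\sum_{i\in v}f(x_i)\,[\mathsf A_v(w)-\mathsf U_v(w)]_i .
\tag{5.3}
$$

The vector $\mathsf A_v-\mathsf U_v$ sums to zero. For any vector $z$ on $v$ with zero sum, subtracting the midpoint of the range of $f$ on $v$ gives

$$
\Big|\sum_{i\in v}f(x_i)z_i\Big|\le\tfrac12d_v^{\,t}\,\|z\|_1 .
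\tag{5.4}
$$

*Bias at level 0.* Here $\mathbb E\Phi_v=\sum_{i\in v}(\bar m-m(x_i))f(x_i)$, which is $-k$ times the covariance of $m$ and $f$ over the cell. Their ranges have lengths at most $Ld_v^{\,s}$ and $d_v^{\,t}$. A standard deviation is at most half the range, so $|\mathbb E\Phi_v|\le kLd_v^{\,s+t}/4$. This gives the first term in Eq. (5.1).

*Bias at level $j\ge1$.* Each half has $n=k2^{j-1}$ events, and $n\delta^2/2\ge2^j$. Fix a reference event $x_*$ in $v$. By (A2) we can couple each $w_i$ to a weight $\tilde w_i\sim K_{x_*}$, independently for different $i$, so that

$$
\mathbb E|w_i-\tilde w_i|\le Ld_v^{\,s}.
$$

The $\tilde w_i$ are identically distributed. Lemma 2(c), applied to $v$ and to its halves, gives $\mathbb E\Phi_v(\tilde w)=0$.

If both halves have non-negative sums, $\Pi$ changes nothing. Thus $\Phi_v(w)\ne0$ implies

$$
\chi(w):=e^{-\delta S_{v_1}}+e^{-\delta S_{v_2}}\ge1 .
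$$

Combining this with Eq. (5.4), and with Lemma 2(b) for both $\mathsf A_v$ and $\mathsf U_v$, we obtain

$$
|\Phi_v(w)-\Phi_v(\tilde w)|\le d_v^{\,t}\sum_{i\in v}|w_i-\tilde w_i|\,\big[\chi(w)+\chi(\tilde w)\big].
\tag{5.5}
$$

In the term with index $i$, bound the factor $e^{-\delta w_i}$ by $e^\delta$. The other weights are independent of $(w_i,\tilde w_i)$, so Eq. (3.1) gives

$$
\mathbb E\big[|w_i-\tilde w_i|\,\chi(w)\big]
\le Ld_v^{\,s}\big(e^{\delta-(n-1)\delta^2/2}+e^{-n\delta^2/2}\big)
\le(e^{3/2}+1)\,Ld_v^{\,s}\,e^{-2^j}.
$$

The same bound holds with $\chi(\tilde w)$. Since $2(e^{3/2}+1)<11$,

$$
|\mathbb E\Phi_v|\le11\,(2n)\,L\,d_v^{\,s+t}\,e^{-2^j}.
$$

Summing over the cells proves the first inequality in Eq. (5.1). The second follows from Lemma 1 and $\sum_{j\ge1}2^je^{-2^j}<0.35$.

*Variance.* The $\Phi_v$ of a single level are independent. At level 0, $\Phi_v=\sum_{i\in v}w_i(\bar f-f(x_i))$ has variance at most $kd_v^{\,2t}/4$. This level therefore has total variance at most $N\rho_{2t}/4$, where $\rho_{2t}=\rho_{2t}(N/k)$.

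At level $j\ge1$, the identity $\|\Pi u-u\|_1=2\min(T_+,T_-)$ and Eq. (5.4) give

$$
|\Phi_v|\le d_v^{\,t}\max\{(S_{v_1})_-,(S_{v_2})_-\}.
\tag{5.6}
$$

Using $y_-^2\le4(e\delta)^{-2}e^{-\delta y}$ and Eq. (3.1), we find $\mathbb E\Phi_v^2\le8(e\delta)^{-2}d_v^{\,2t}e^{-2^j}$. There are $N/(2n)$ cells, and $n\delta^2\ge2^{j+1}$. By Lemma 1, the level has total variance at most $2e^{-2}e^{-2^j}N\rho_{2t}$.

Adding the standard deviations of all levels bounds that of $N\Delta(f)$ by

$$
\Big(\frac12+\frac{\sqrt2}{e}\sum_{j\ge1}e^{-2^{j-1}}\Big)\sqrt{N\rho_{2t}}<\sqrt{N\rho_{2t}}. \qquad ∎
$$

Convergence itself requires neither continuity, nor a positivity margin, nor finite dimension.

**Corollary 1.** *Suppose only that $m\ge0$. If $k\to\infty$ and $N/k\to\infty$, then $\sup_{f\in\mathcal F_0}|\mathbb E\Delta(f)|\to0$.*

*Proof.* Fix $\eta>0$. The distributions on $[-1,1]$ with non-negative mean form a compact set under $\mathcal W$. We can thus choose $K^1,\dots,K^q$ in this set and a measurable partition $B_1,\dots,B_q$ of $\mathcal X$, with $\mathcal W(K_x,K^a)\le\eta$ on $B_a$.

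Lipschitz functions are dense in $L^1$. Choose Lipschitz $g_a:\mathcal X\to[0,1]$ such that $\xi=\sum_a|g_a-\mathbf 1_{B_a}|$ has mean at most $\eta$. With $K^0$ the point mass at $+1$, set

$$
\tilde K_x=\frac{\eta K^0+\sum_ag_a(x)K^a}{\eta+\sum_ag_a(x)} .
$$

This family satisfies (A1) with $\delta=\eta/(q+\eta)$, and (A2) with $s=1$ and some finite $L$. On $B_a$, the coefficient of $K^a$ is at least $1-2\xi(x)-\eta$. It follows that $\mathbb E\,\mathcal W(K_x,\tilde K_x)\le7\eta$.

Couple the two samples on the same events. By Lemma 2(b) and Eq. (5.4), their shifts differ by at most $\|w-\tilde w\|_1/N$ for any $f\in\mathcal F_0$. Once $k\ge4/\delta^2$, Theorem 1 gives $|\mathbb E\Delta(f)|\le5L\rho_1(N/k)+7\eta$. Let $N/k\to\infty$ and then $\eta\to0$. ∎

### 5.2 Comparison with all other reweightings

The next bound applies to any rule with a given gain, including learned ones. It holds even if the rule is allowed to leave negative weights.

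**Theorem 2.** *Let $\delta<1$, $g\ge2$ and $\mathcal P(r)\ge8N/g$. For every reweighting with gain $g$, there are a distribution with $w=\pm1$ satisfying (A1) and (A2), and an observable $f\in\mathcal F_t$, such that*

$$
|\mathbb E\Delta(f)|\ge\frac{r^t}{12}\min\Big\{\frac{Lr^s}{2},\ \frac{1-\delta}{20\sqrt g}\Big\}.
\tag{5.7}
$$

In dimension $d$ we may take $r$ of order $(g/N)^{1/d}$. For fixed $g$ and large $N$, the bound is then of order $L(g/N)^{(s+t)/d}$. For $d>s+t$, this matches Theorem 1 at $g=k$, up to a constant independent of $N$, $k$, $L$ and $\delta$.

*Proof.* We use a random hypercube of alternatives, as in Assouad's method [20]. Let $x$ be uniform on $M=\mathcal P(r)$ points $z_1,\dots,z_M$ with pairwise distances greater than $r$. Let $a$ be the minimum in Eq. (5.7), and put $b=r^t/2$ and $m_0=\delta+a$. For independent uniform signs $\theta_j$, set

$$
m(z_j)=m_0+a\theta_j,\qquad f(z_j)=b\theta_j .
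$$

Assumptions (A1) and (A2) hold. The function $f$ extends to an element of $\mathcal F_t$ by McShane's theorem [21], which extends real Hölder functions without changing the constant. For $t=0$, extend it by zero.

All expectations below include the average over $\theta$. The exact cross section of $f$ has mean $ab$.

Let $\tau_i$ be the posterior mean, given the sample, of the sign at the site of event $i$. The new weights depend on $\theta$ only through the sample, and $\mathbb E\tau_i=0$. Hence

$$
\mathbb E\,\frac1N\sum_iw_i'f(x_i)=b\,\mathbb E\,\frac1N\sum_i(w_i'-m_0)\,\tau_i .
\tag{5.8}
$$

We bound the right side by Cauchy–Schwarz. Put $u=1-m_0^2$ and $\bar u=1-(m_0+a)^2$. Conservation of the total weight, Eq. (4.3) and $\mathbb Em^2=m_0^2+a^2$ give

$$
\mathbb E\,\frac1N\sum_i(w_i'-m_0)^2\le a^2+\frac ug .
$$

Next consider a site with $n$ events. Let $p_\pm$ be the two possible distributions of their weights. The mean square of the posterior mean is

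$$
\frac12\sum\frac{(p_+-p_-)^2}{p_++p_-}\le\sum\big(\sqrt{p_+}-\sqrt{p_-}\big)^2\le\frac{na^2}{\bar u}.
$$

The last step uses subadditivity of the squared Hellinger distance over independent weights. For one weight, the curve $m\mapsto\big(\sqrt{(1+m)/2},\sqrt{(1-m)/2}\big)$ has speed $1/(2\sqrt{1-m^2})$, and $m$ ranges over an interval of length $2a$.

The site of event $i$ holds $1+(N-1)/M$ events on average. Therefore $\mathbb E\tau_i^2\le(1+N/M)\,a^2/\bar u$.

Since $a\le(1-\delta)/28$, we have $\bar u\ge\frac{13}{14}(1-\delta)\ge26a$. Also $u-\bar u\le2a$ and $ga^2\le(1-\delta)/400$. Together these give $(u+ga^2)/\bar u\le1.08$. Finally, $(1+N/M)/g\le5/8$. The magnitude of Eq. (5.8) is thus at most

$$
ab\sqrt{1.08\cdot5/8}<\tfrac56ab .
$$

The bias averaged over $\theta$ has magnitude at least $ab/6$, so some choice of $\theta$ satisfies Eq. (5.7). ∎

### 5.3 Comparison with seeded cells

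Consider a configuration of distinct sites consisting of $M$ *hubs*, each with $B$ *satellites*. Each satellite lies at distance $r$ from its own hub and more than $r$ from every other site. Put $\pi=\min\{\delta/12,\,MB/N\}$.

With probability $\pi$, draw an event uniformly from the satellites. Otherwise draw it uniformly from the hubs. Give it weight $-1$ with probability $\varepsilon=(1-\delta)/2$ and $+1$ otherwise, independently of its position. Then (A2) holds with $L=0$, and balanced resampling is exactly unbiased.

**Theorem 3.** *Let $f\in\mathcal F_t$ equal $r^t$ on the satellites and $0$ on the hubs. Seeded resampling with maximum radius at least $r$, for any seed order and any treatment of ties, has*

$$
\mathbb E\Delta(f)\ge r^t\Big(\frac{\pi\varepsilon}{e}-2Me^{-N\delta^2/(8M)}\Big).
\tag{5.9}
$$

*The same bound holds for any rule that minimizes the ΣMD over non-negative reweightings, and leaves samples of negative total weight unchanged.*

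*Proof.* Call a sample *good* if, for each hub, the total weight $S$ at the hub exceeds twice the number $n$ of events on its satellites.

The variable $S-2n$ is a sum of $N$ independent terms $Y_i$. Hoeffding's lemma and $\pi\le\delta/12$ give

$$
\mathbb Ee^{-\delta Y_i/2}
\le1+\frac{(1-\pi)(e^{-3\delta^2/8}-1)+\pi(e^\delta-1)}{M}
\le1-\frac{\delta^2}{8M}.
$$

Here we used $e^{-3\delta^2/8}\le1-0.3\,\delta^2$ and $e^\delta-1\le1.72\,\delta$. A sample therefore fails to be good with probability at most $Me^{-N\delta^2/(8M)}$.

Take a good sample. Equation (1.1) keeps all weights in $[-1,1]$. We claim that every cell lies within one hub and at most one of its satellites. As long as this has held, each hub and its satellites together retain a total weight of at least $S-n$. The hub alone then holds at least $S-2n>0$, and so does the hub together with any one satellite. Thus the next cell also stops within such a set, which proves the claim by induction.

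Let $S_z$ be the initial total weight at a satellite $z$. This total can change only when a cell seeded at $z$ reaches the hub, which requires the total to be non-positive. Satellites with $S_z>0$ therefore keep their total. All others finish with a non-negative total. Hence

$$
\Delta(f)\ge\frac{r^t}{N}\sum_z(S_z)_- .
\tag{5.10}
$$

Now consider the ΣMD minimizer. Any non-negative reweighting must bring $(S_z)_-$ to each satellite, from a distance of at least $r$. In a good sample, the satellite's own hub can supply this at distance exactly $r$. A minimizer therefore moves nothing else between sites, and Eq. (5.10) holds with equality.

Counting only negative events that are alone at their satellite,

$$
\mathbb E\sum_z(S_z)_-\ge N\pi\varepsilon\Big(1-\frac{\pi}{MB}\Big)^{N-1}\ge\frac{N\pi\varepsilon}{e}.
$$

On samples that are not good, both sides of Eq. (5.10) have magnitude at most $r^t$. Taking expectations gives Eq. (5.9). ∎

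**Finite dimension.** Let $\mathcal X$ be connected and of dimension $d$. Take $B=1$ and $M=\lfloor N\delta^2/(24\ln N)\rfloor$. Choose hubs with pairwise distances greater than $3r$, which is possible with $r$ of order $M^{-1/d}$. By connectedness, there is a point at distance exactly $r$ from each hub. The triangle inequality shows that these points are valid satellites.

Now $\pi=M/N$, and the last term in Eq. (5.9) is at most $2N^{-2}$. For large $N$,

$$
\mathbb E\Delta(f)\ge c\,N^{-t/d}(\ln N)^{t/d-1},
\tag{5.11}
$$

with $c>0$ independent of $N$. This establishes the first row of the table in Section 1. If the maximum cell radius is smaller than this $r$, the construction can be made with $r$ equal to that radius. The bias is then still of first order in the radius for $t=1$, up to the factor $1/\ln N$.

**The EMD at high multiplicity.** For events with many particles, the bias need not decrease with $N$. Let $\ell=\lceil8\ln N\rceil$. Take a single hub made of $\ell$ groups of four particles, all with the same $p_T$, at pairwise separations of at least $h$ in the pseudorapidity–azimuth plane.

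For each word in $\{1,2,3,4\}^\ell$, form a satellite by shifting the indicated particle of each group by $+h/4$ in pseudorapidity. Between any two of these events, each particle is closer to its own counterpart than to any other particle. Matching counterparts is therefore an optimal transport plan, and the EMD is proportional to the number of particles whose positions differ.

This number is $\ell$ between the hub and a satellite. It exceeds $\ell$ for two satellites whose words agree in fewer than $\ell/2$ places. By Hoeffding's inequality, at most a fraction $e^{-\ell/8}\le1/N$ of all words agree with a given word in $\ell/2$ places or more. Greedy selection thus yields $B=N$ valid satellites.

Apply Theorem 3 with $M=1$ and $t=0$, to the bin of events that lie farther than $r/2$ from the hub. Its exact content is $\pi\delta=\delta^2/12$. Its relative bias is at least

$$
\frac{\varepsilon}{e\,\delta}-\frac{24}{\delta^2}\,e^{-N\delta^2/8}.
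\tag{5.12}
$$

For $N=10^5$ and $\varepsilon=0.376$, the size and negative fraction of the $Z$+jets sample in Ref. [9], the construction uses 372 particles. Seeded resampling then overestimates the bin by more than 55% on average, while balanced resampling has zero bias. This is a constructed distribution, and it is not an estimate of the bias in the $Z$+jets sample.

### 5.4 Performance in the ΣMD

The ΣMD of a single sample does not show the improvement, because it has a first-order floor.

**Proposition 1.** *Under (A1) with $k\ge4/\delta^2$, balanced resampling satisfies $\mathbb E\,\Sigma\mathrm{MD}\le\rho_1(N/k)$.*

*Conversely, let $\mathcal P(r)\ge N$. There is a distribution with constant negative fraction $\varepsilon=(1-\delta)/2$ on which every reweighting that is non-negative whenever the total weight is non-negative satisfies*

$$
\mathbb E\,\Sigma\mathrm{MD}\ge r\big(\varepsilon/e-e^{-N\delta^2/2}\big).
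$$

*Proof.* Equations (5.4) and (5.6) hold simultaneously for all $f\in\mathcal F_1$. At level 0, $\sum_{i\in v}|w_i-\bar w_v|\le k$, so this level contributes at most $D_0^{(1)}/2$ to Eq. (4.2). At level $j\ge1$, use $y_-\le e^{-\delta y}/(e\delta)$, Eq. (3.1) and Lemma 1. The expected contribution is at most $e^{-2^j}\rho_1(N/k)/(2e)$. The sum over levels is less than $\rho_1(N/k)$.

For the converse, let $x$ be uniform on $N$ points with pairwise distances greater than $r$. In Eq. (4.2), take $f=r$ on the sites of negative total weight and $f=0$ on the others. If $w'\ge0$, then $\Delta(f)\ge rN^{-1}\sum_z(S_z)_-$. As before, the mean of the right side is at least $r\varepsilon/e$. Samples of negative total weight remove at most $re^{-N\delta^2/2}$ from this bound. ∎

For $d>1$, the worst-case ΣMD is thus at least of order $N^{-1/d}$ for every positive reweighting, and balanced resampling attains this order at fixed $k$. Changing the algorithm can improve only the constant. The systematic ΣMD of Section 4.2, on the other hand, falls to order $N^{-2/d}$ when $s=1$ and $d>2$.

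## 6 Concluding remarks

We have shown that the bias of metric-based resampling can be reduced from first to second order in the cell size. The algorithm uses the same distance matrix as Ref. [9], and it inherits the infrared and collinear safety of the metric. For a small target bias on Lipschitz observables, the worst-case sample size is roughly the square root of that required by seeded cells. No reweighting with the same gain has a better worst-case rate.

The results also affect how reweightings are validated. A small ΣMD bounds the shift of every Lipschitz observable, but minimizing it leaves a first-order bias in the worst case. Averaging the shifts over independent samples before taking the supremum isolates the systematic part.

There are three limitations. First, the comparison with seeded cells is a worst-case one. We have run no simulations, and we do not claim a smaller shift or ΣMD on every sample. Second, the bounds assume independent events with bounded weights, so correlated counter-events and heavy-tailed weights are not covered. Third, convergence is slow in high dimension, which Theorem 2 shows to be unavoidable under our assumptions. Measuring the cell diameters and the variation of the negative fraction in hadronized samples would determine the size of the improvement in practice.
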